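# Existence and Absence of Massless Wave States of Two-Fermion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been proposed that two fermions with an electromagnetic interaction can form a boson whose energy equals its momentum. The evidence comes from equations in which the relative motion is confined to a plane. We treat the instantaneous bound-state equation without this restriction and keep all sixteen spinor components.

For the Coulomb interaction, with less than one third of the magnetic (Gaunt) term added, we prove that normalizable massless states exist. For each helicity they occur at an infinite discrete sequence of momenta. In the pure Coulomb case these momenta tend to $(4m/\alpha)(N+\frac12)$ at weak coupling.

For the full Coulomb–Gaunt interaction we prove that there are no massless states, at any coupling, momentum or helicity and for either sign of the energy. Thread-like states of infinite length are excluded as well.

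## 1. Introduction

Massless solutions of the ladder Bethe–Salpeter equation [1] were found by Goldstein [2] at vanishing total four-momentum; see also [3]. Agafonov [4] asked for such states at nonzero momentum. Neglecting retardation, he obtained two branches, with energies
$$\frac{4m}{\alpha}\Big(N+\frac12\Big)\qquad\text{and}\qquad\frac{2\alpha m}{N+1/2},\qquad N=0,1,\dots$$
The helicity-one triplet was left unsolved. The derivation replaces the distance between the fermions by its transverse part and drops the terms of the propagator that are odd in the transverse momentum. The later papers [5,6] include retardation, but they keep the planar reduction and solve the reduced equation numerically.

The unreduced instantaneous equation is a two-body Dirac equation. Its levels at rest were studied in [7,8]. Deckert and Oelker [9] constructed a self-adjoint realization for the Coulomb interaction with $\alpha<2/\pi$. The absence of eigenvalues for two electrons in the field of a nucleus is discussed in [10] (see also the comment in [9]). We know of no earlier proof that massless states of a moving pair either exist or fail to exist.

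In the present paper we settle this question for the equation of [4], and we identify interactions for which such states do occur. We give the Gaunt term a weight $\kappa$, so that [4] corresponds to $\kappa=1$.

- For $0\le\kappa<1/3$ we construct normalizable three-dimensional massless states and find all those of positive energy and finite potential energy (Theorem 1). The first of the two formulas above is their weak-coupling limit at $\kappa=0$.
- For $\kappa=1$ we prove that no massless state exists (Theorem 2). This covers both branches of [4] and the unsolved triplet.

The general tools are known: the light-front splitting of spinors [11], the Birman–Schwinger principle [12], growth estimates of Kato's type [13], and Carleman's method [14]. They cannot be applied directly, because the equation is not elliptic and the energy lies at an edge of the free continuum. Retardation is not treated here.

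## 2. Bound-state equation

We put $\hbar=c=1$ and take $m>0$, $\alpha>0$. The two-particle propagator in Eq. (13) of [4] is the resolvent of the sum of two free Dirac Hamiltonians. Hence the integral equation (11) of [4] implies the two-body Dirac equation with the potential $-\alpha(1-\boldsymbol\alpha_1\boldsymbol\alpha_2)/r$.

A massless state has total momentum $\mathbf g\neq0$ and energy $\omega=\pm|\mathbf g|$. We direct the $z$-axis along $\pm\mathbf g$. In both cases $\omega=g$, where $g$ is the signed $z$-component of $\mathbf g$. We write the wave function as $e^{ig(z_1+z_2)/2}\Psi(\mathbf r)$, with $\mathbf r=\mathbf r_1-\mathbf r_2=(\boldsymbol\rho,z)$. Then, in the sense of distributions,
$$(H_0-g)\Psi=uW\Psi,\qquad u=\frac{\alpha}{r},\qquad W=1-\kappa\,\boldsymbol\alpha_1\boldsymbol\alpha_2, \tag{1}$$
where
$$H_0=(\boldsymbol\alpha_1-\boldsymbol\alpha_2)\mathbf p+\frac g2(\alpha_1^z+\alpha_2^z)+m(\beta_1+\beta_2).$$

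Let $\varepsilon=(\mathbf p^2+m^2)^{1/2}$ and $E=(\mathbf p_\perp^2+m^2)^{1/2}$. We use three known inequalities:
$$\|\varepsilon^{-1/2}S\|^2\le\frac\pi2\int r|S|^2,\qquad \|E^{-1/2}S\|^2\le C\int\rho|S|^2,\qquad \|E^{-1}S\|^2\le\frac{\int\rho|S|^2}{(2|\ell|+1)m}. \tag{2}$$
The first two are the dual forms of Kato's inequality in three and two dimensions [15]. The third holds when $L_z=\ell$. It is dual to the planar hydrogen bound $E^2\ge(2|\ell|+1)m/\rho$, and it is an equality for $S\propto\rho^{|\ell|-1}e^{-m\rho+i\ell\phi}$.

## 3. The spin states and the equation of the massless boson

We use Pauli matrices $\tau_i,\sigma_i$ for particle $i$ and choose the representation
$$\alpha_i^z=\tau_i^z,\qquad\beta_i=\tau_i^x\sigma_i^z,\qquad\alpha_1^{x,y}=\tau_1^x\sigma_1^{x,y},\qquad\alpha_2^{x,y}=-\tau_2^x\sigma_2^{x,y}.$$
Put $t_i=\sigma_i^xp_x+\sigma_i^yp_y$ and $d_i=t_i+m\sigma_i^z$, so that $d_i^2=E^2$. Put also $Y=\frac12(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)$. Then
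$$H_0=\frac g2(\tau_1^z+\tau_2^z)+(\tau_1^z-\tau_2^z)p_z+\tau_1^xd_1+\tau_2^xd_2,\qquad W=1-\kappa\tau_1^z\tau_2^z+2\kappa\tau_1^x\tau_2^xY. \tag{3}$$
The helicity $J_z=L_z+\frac12(\sigma_1^z+\sigma_2^z)$ is conserved.

The matrix $Y$ exchanges $\uparrow\downarrow$ with $\downarrow\uparrow$ and annihilates $\uparrow\uparrow$ and $\downarrow\downarrow$. Let $\Pi_1=Y^2$ and $\Pi_0=1-\Pi_1$. Each $t_i$ exchanges the ranges of these two projectors, and
$$t_1t_2\Pi_1=\mathbf p_\perp^2Y,\qquad Yd_1\Pi_0=t_2\Pi_0,\qquad Yd_2\Pi_0=t_1\Pi_0. \tag{4}$$

According to the signs of $\tau_1^z,\tau_2^z$, we split $\Psi$ into four-component functions
$$F=\Psi_{++},\qquad f=\Psi_{--},\qquad\chi=(\chi_1,\chi_2)=(\Psi_{+-},\Psi_{-+}).$$
Define
$$T\chi=d_2\chi_1+d_1\chi_2,\quad\Gamma\chi=(\chi_1,-\chi_2),\quad U=\frac{d_1d_2}{E^2},\quad V=\frac{T}{\sqrt2E},\quad D=2p_z.$$
The operator $U$ is unitary and self-adjoint. By (3),
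$$(H_0-g)\Psi=\big(T\chi,\ \ UT\chi-2gf,\ \ (D\Gamma-g)\chi+T^*(F+Uf)\big).$$
Since $TT^*=2E^2$ and $T\Gamma T^*=0$, the change of variables
$$\xi=V\chi,\qquad\eta=V\Gamma\chi,\qquad\chi=V^*\xi+\Gamma V^*\eta$$
is unitary. The equation $(H_0-g)\Psi=S=(S_F,S_f,S_\chi)$ becomes
$$\begin{aligned}\sqrt2E\xi&=S_F,& D\xi-g\eta&=V\Gamma S_\chi,\\ US_F-2gf&=S_f,& D\eta-g\xi+\sqrt2E(F+Uf)&=VS_\chi.\end{aligned} \tag{5}$$
No approximation has been made in passing from (1) to (5).

## 4. The energies and wave functions of the massless bosons

In this section $g>0$, $0\le\kappa<1/3$ and
$$\alpha<1/\lambda_*,\qquad\lambda_*=\frac\pi4(1+3\kappa).$$
By (3), $0<1-3\kappa\le W\le1+3\kappa$. Let $\mathcal H$ be the Hilbert space with norm $\|S\|_{\mathcal H}^2=\int r\,S^\dagger W^{-1}S$.

At fixed $\mathbf p$ the system (5) gives $\xi,f,\eta,F$ in turn. Substituting them in $S^\dagger\Psi$, we obtain
$$B_g[S]:=\int\hat S^\dagger(H_0-g)^{-1}\hat S\,d\mathbf p=g\,\mathfrak a[S]+\mathfrak c[S]-\frac{\mathfrak q[S]}{g}. \tag{6}$$
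Here, with $\xi=S_F/(\sqrt2E)$,
$$\mathfrak a=\|\xi\|^2,\qquad\mathfrak c=2\operatorname{Re}\langle\xi,VS_\chi\rangle,\qquad\mathfrak q=\|D\xi-V\Gamma S_\chi\|^2+\tfrac12\|US_F-S_f\|^2.$$
These three forms do not depend on $g$. By (2), $\mathfrak a$ and $\mathfrak c$ are bounded on $\mathcal H$. The form $\mathfrak q$ is nonnegative, finite on Schwartz functions, and closed by Fatou's lemma. So $B_g$ defines a self-adjoint operator in $\mathcal H$ that is bounded above.

Let $\lambda_{j,1}(g)\ge\lambda_{j,2}(g)\ge\dots$ be its max-min values in the sector $J_z=j$. Every component of a function in this sector has
$$|\ell|\ge N:=\max(|j|-1,0).$$

*Upper bound.* The eigenvalues of $H_0$ at fixed $\mathbf p$ are $\pm\varepsilon_+\pm\varepsilon_-$, where $\varepsilon_\pm^2=E^2+(p_z\pm g/2)^2$. Only $\Sigma=\varepsilon_++\varepsilon_-$ exceeds $g$. Since $\Sigma\ge2\varepsilon$ and $\Sigma^2\ge g^2+4E^2$,
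$$(H_0-g)^{-1}\le\frac1\Sigma+\frac{g}{\Sigma(\Sigma-g)}\le\frac1{2\varepsilon}+\min\Big(\frac g{2E^2},\frac{C_g}{\varepsilon^2}\Big). \tag{7}$$
By (2), the term $1/(2\varepsilon)$ contributes at most $\lambda_*\|S\|_{\mathcal H}^2$. The form of $\varepsilon^{-2}$ is compact on $\mathcal H$, because $\varepsilon^{-1}r^{-1/2}$ is compact on $L^2$. Therefore the spectrum above $\lambda_*$ is discrete. Using the other entry of the minimum, we also get
$$\lambda_{j,1}(g)\le\lambda_*+\frac{(1+3\kappa)g}{2m(2N+1)}. \tag{8}$$

*Dependence on the momentum.* The form $gB_g$ is a bounded, norm-continuous perturbation of $-\mathfrak q$. Hence each $\lambda_{j,n}$ is continuous in $g$.

By (6) it is nondecreasing. It is strictly increasing wherever it exceeds $\lambda_*$. Indeed, $B_g>0$ on the span of the first $n$ eigenvectors, and this forces $\mathfrak a>0$ there.

*Large momenta.* The $(++,++)$ block of $W$ equals $1-\kappa$. The Cauchy–Schwarz inequality then gives $|S_F|^2\le(1-\kappa)S^\dagger W^{-1}S$. From (2) and (6),
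$$\lambda_{j,n}(g)\le\mu g+C,\qquad\mu=\frac{1-\kappa}{2m(2N+1)}.$$

For the opposite bound take $S=W(\varphi,0,0)$, where $\varphi$ is $\varphi_\perp(\boldsymbol\rho)\theta(z)$ times a constant spinor, with $J_z=j$ and $|\ell|=N$. Then
$$\frac{\mathfrak a[S]}{\|S\|_{\mathcal H}^2}=\frac{1-\kappa}{2}\,\frac{\|E^{-1}\varphi\|^2}{\int r|\varphi|^2}.$$
Choose $\varphi_\perp\in C_c^\infty$ close to the optimizer in (2). Let $\theta$ range over an $n$-dimensional space of smooth functions supported in a short interval around $z=0$. The ratio is then as close to $\mu$ as we wish, uniformly on this space. The forms $\mathfrak c$ and $\mathfrak q$ are bounded on it. Hence
$$\lim_{g\to\infty}\lambda_{j,n}(g)/g=\mu\qquad\text{for all }j,n. \tag{9}$$

By (8), (9) and monotonicity, the equation $\lambda_{j,n}(g)=1/\alpha$ has exactly one root $g_{j,n}$. Discreteness of the spectrum implies $g_{j,n}\to\infty$ as $n\to\infty$. By (8), $g_{j,n}\to\infty$ also as $\alpha\to0$, and (9) then gives $\alpha g_{j,n}\to1/\mu$.

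*Wave functions.* Let $S$ be an eigenvector of $B_g$ with eigenvalue $1/\alpha$, and put $\Psi=(uW)^{-1}S$. Then $\int|\Psi|^2/r<\infty$. Testing the eigenvalue equation with $(H_0-g)\varphi$, for Schwartz functions $\varphi$, shows that $\Psi$ solves (1).

It remains to prove that $\Psi\in L^2$. Take a smooth real function $\theta$ supported in $R\le r\le2R_1$, equal to $\sqrt r$ for $2R\le r\le R_1$, and with $|\nabla\theta|^2\le C/r$. Then
$$\Xi:=(H_0-g)\theta\Psi=uW\theta\Psi+[H_0,\theta]\Psi\in L^2.$$
The commutator is an anti-Hermitian matrix. By (7),
$$\langle\theta\Psi,uW\theta\Psi\rangle=\langle\Xi,(H_0-g)^{-1}\Xi\rangle\le C\|\Xi\|^2\le\frac CR\langle\theta\Psi,uW\theta\Psi\rangle+C\int\frac{|\Psi|^2}{r}.$$
Fix a large $R$ and let $R_1\to\infty$. This gives $\Psi\in L^2$.

Conversely, let $\Psi\in L^2$ solve (1), with $\int|\Psi|^2/r<\infty$. Then $S=uW\Psi\in\mathcal H$. Gaussian mollification converges in $L^2(d\mathbf r/r)$, since $1/r$ is an $A_2$ weight. So for every $S_1\in\mathcal H$, as $\epsilon\to0$,
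$$\int e^{-\epsilon\mathbf p^2}\hat S_1^\dagger(H_0-g)^{-1}\hat S\,d\mathbf p\to\langle S_1,\Psi\rangle=\alpha^{-1}\langle S_1,S\rangle_{\mathcal H}.$$
Taking $S_1=S$ shows that $\mathfrak q[S]<\infty$, by monotone convergence. Taking $S_1$ in the form domain shows that $S$ is an eigenvector with eigenvalue $1/\alpha$.

Thus we have proved the following.

**Theorem 1.** *Let $0\le\kappa<1/3$ and $0<\alpha<4/[\pi(1+3\kappa)]$. For each integer helicity $j$ there is a sequence*
$$0<g_{j,1}\le g_{j,2}\le\dots\to\infty$$
*with the following property. At momentum $g>0$, the normalizable solutions of (1) with helicity $j$ and finite potential energy form a space whose dimension is the number of $n$ with $g_{j,n}=g$. For every $j$ and $n$,*
$$\lim_{\alpha\to0}\alpha g_{j,n}=\frac{4m}{1-\kappa}\Big(N+\frac12\Big),\qquad N=\max(|j|-1,0).$$
*For $\kappa=0$ one has, in addition, $g_{j,n}\ge\frac{4m}{\alpha}\big(N+\frac12\big)\big(1-\frac{\pi\alpha}4\big)$.*

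The last bound is (8) at $\lambda=1/\alpha$.

## 5. The full interaction at large separations

From now on $\kappa=1$, $\alpha>0$ is arbitrary, and $g\ne0$ has either sign. Let $\Psi$ solve (1) for $z>0$ and be square integrable in every slab $0<z_1<z<z_2$. Norms and scalar products now refer to $L^2(d\boldsymbol\rho)$ at fixed $z$. A prime denotes $\partial_z$.

By (3), $S=uW\Psi$ has the components
$$S_F=2uYf,\qquad S_f=2uYF,\qquad S_\chi=2u\Omega\chi,\qquad\Omega=\begin{pmatrix}1&Y\\Y&1\end{pmatrix}.$$
With $\zeta=T\chi=\sqrt2E\xi$, the system (5) reads
$$\zeta=2uYf,\qquad U\zeta=2gf+2uYF, \tag{10}$$
$$D\xi=g\eta+K\xi+G\eta,\qquad D\eta=g\xi+G_0\xi+K^*\eta-\sqrt2E(F+Uf). \tag{11}$$
The operators
$$G=2V\Gamma u\Omega\Gamma V^*,\qquad K=2V\Gamma u\Omega V^*,\qquad G_0=2Vu\Omega V^*$$
have norms $O(1/z)$. Note that if $\chi=0$ on a slab, then (10) gives $f=0$ and (11) gives $F=0$ there.

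Write (1) as $M\Psi=(\tau_1^z-\tau_2^z)p_z\Psi$, where
$$M=g-\tfrac g2(\tau_1^z+\tau_2^z)+uW-\tau_1^xd_1-\tau_2^xd_2.$$
Multiply by $\Psi'$ and take the real part. The right side drops out, and
$$\langle\Psi,M\Psi\rangle'=\langle\Psi,u'W\Psi\rangle.$$
To justify this, mollify $\Psi$ on the scale $\epsilon$. The resulting error in the equation is $O(\epsilon)$ in $L^2$ of a slab, because $u$ is Lipschitz there, while $\epsilon\Psi_\epsilon'\to0$ in $L^2$. In the limit, the contribution of $\tau_1^xd_1+\tau_2^xd_2$ is $2\operatorname{Re}(\langle F,\zeta\rangle+\langle f,U\zeta\rangle)$. This is finite by (10).

Put $\mathcal N=\langle\Psi,M\Psi\rangle/g$. Using (10) and $u'=-zu/r^2$, we find
$$g\mathcal N=\langle\chi,(g+2u\Omega)\chi\rangle+2g\|f\|^2-2\operatorname{Re}\langle f,U\zeta\rangle,$$
$$g\mathcal N'=2\langle\chi,u'\Omega\chi\rangle+2\operatorname{Re}\langle zr^{-2}f,\,2gf-U\zeta\rangle.$$
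Since $\|U\zeta\|=\|\zeta\|\le2\alpha\|f\|/z$, for large $z$ these become
$$\mathcal N=\big(\|\chi\|^2+2\|f\|^2\big)\big(1+O(1/z)\big),\qquad\mathcal N'=4\langle f,zr^{-2}f\rangle+O(z^{-2})\mathcal N. \tag{12}$$
In particular,
$$-Cz^{-2}\mathcal N\le\mathcal N'\le Cz^{-1}\mathcal N.$$
So there are two cases. Either $\mathcal N=0$, and hence $\Psi=0$, for all large $z$. Or $\mathcal N\ge c>0$ for all large $z$, and $\mathcal N$ changes by a bounded factor on each interval $[Z,2Z]$.

Consider the second case. From (11),
$$D\langle\xi,\eta\rangle=g\big(\|\xi\|^2-\|\eta\|^2\big)-\langle\zeta,F+Uf\rangle+O(\mathcal N/z).$$
The product rule is justified by a cutoff in $\mathbf p_\perp$, which can be removed because $E\xi\in L^2$. By (10),
$$\|\xi\|=O(\|f\|/z),\qquad\langle\zeta,F\rangle=\langle f,U\zeta\rangle-2g\|f\|^2.$$
Therefore
$$4\|f\|^2=\mathcal N+g^{-1}D\langle\xi,\eta\rangle+O(\mathcal N/z),\qquad\langle\xi,\eta\rangle=O(\mathcal N/z).$$
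Integrate this against $\theta(z/Z)$, where $\theta\ge0$ is a smooth bump supported in $(1,2)$. We obtain $\int_Z^{2Z}\|f\|^2dz\ge cZ$. The second equation of (10) gives $\|F\|\ge cz\|f\|$.

Thus either $\Psi$ vanishes for all large $z$, or
$$\int_Z^{2Z}\|\Psi\|^2dz\ge cZ^3\qquad\text{for all large }Z. \tag{13}$$

## 6. Continuation to small separations

Suppose that $\Psi=0$ for $z>z_0$, where $z_0>0$. We shall prove that $\Psi$ also vanishes slightly below $z_0$. The planes $z=\text{const}$ are characteristic for (1), so the standard local uniqueness theorems do not give this.

*Reduction to a wave equation.* We write $\mathcal O(k,l)$ for operators in $\boldsymbol\rho$ whose symbols obey
$$|\partial_\rho^\mu\partial_p^\nu a|\le C_{\mu\nu}(1+|\mathbf p_\perp|)^{k-|\nu|}(1+\rho)^{l-|\mu|},$$
uniformly for $z_0/2\le z\le2z_0$. We need three standard facts [16]:

- orders add under composition;
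- in a commutator with a scalar operator, both orders drop by one;
- operators in $\mathcal O(0,0)$ are bounded on $L^2$.

Put $s=(\rho^2+z_0^2)^{1/2}$. Then $E\in\mathcal O(1,0)$ and $U,V\in\mathcal O(0,0)$. Also $s,1/u\in\mathcal O(0,1)$ and $u,G,G_0,K\in\mathcal O(0,-1)$.

Explicitly,
$$\begin{aligned}EGE&=d_2u(d_2-Yd_1)+d_1u(d_1-Yd_2),\\ EKE&=d_2u(d_2+Yd_1)-d_1u(d_1+Yd_2).\end{aligned} \tag{14}$$
From (4), (14) and $\Pi_1t_iY=0$ we get
$$\Pi_0G\Pi_0=2m^2E^{-1}uE^{-1}\Pi_0,\qquad\Pi_1G=2u\Pi_1+\mathcal O(-1,-1). \tag{15}$$
Moreover, both $U\Pi_1$ and $\Pi_1U$ equal $Y+\mathcal O(-1,0)$.

Equations (10) give $\Pi_0\zeta=0$ and
$$f=\frac{Y\zeta}{2u}+\frac{\Pi_0U\zeta}{2g},\qquad\Pi_1F=\frac{YU\zeta}{2u}-\frac{g\zeta}{2u^2}.$$
Hence
$$\Pi_1(F+Uf)=-\frac{g-2u}{2u^2}\,\zeta+\mathcal O(-1,1)\zeta. \tag{16}$$

Let $v=s\zeta$, which belongs to $L^2$ by (10), and let $\eta_i=\Pi_i\eta$. The operator $\Lambda=s^{1/2}Es^{1/2}$ is elliptic and self-adjoint, with $\Lambda\ge mz_0$. It differs from $sE$ and from $Es$ by terms in $\mathcal O(0,0)$. Apply $\sqrt2\,sE\Pi_1$ to the first equation of (11) and $\Pi_1$ to the second. By (15) and (16),
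$$Dv=\sqrt2\Lambda c_2\eta_1+\mathcal O(0,0)(v,\eta),\qquad D\eta_1=\sqrt2\Lambda c_1v+\mathcal O(0,0)(v,\eta), \tag{17}$$
where
$$c_1=\frac{g-2u}{2u^2s^2},\qquad c_2=g+2u.$$

Both $c_1$ and $c_2$ lie in $\mathcal O(0,0)$, and one of them is bounded away from zero.

- For $g<0$ it is $c_1$. We put $P=\eta_1$ and $Q=ic_1v/\sqrt2$.
- For $g>0$ it is $c_2$. We put $P=v$ and $Q=ic_2\eta_1/\sqrt2$.

In both cases $n(z):=\|P\|+\|Q\|$ is comparable to $\|v\|+\|\eta_1\|$, and
$$P'=\Lambda Q+R_1,\qquad Q'=-\Lambda bP+R_2, \tag{18}$$
$$\|R_1\|+\|R_2\|\le C(n+\|\eta_0\|).$$
The coefficient $b$ is
$$b=\frac{c_1c_2}2=\frac{\rho^2+z^2-a^2}{a^2s^2},\qquad a=\frac{2\alpha}{|g|}.$$
It changes sign on the sphere $r=a$. However, with $C_0=(a^2+z_0^2)/z_0$,
$$b'\ge0,\qquad b+C_0b'\ge a^{-2}\qquad(z_0/2\le z\le2z_0). \tag{19}$$

*The constraint.* Since $\Pi_0\xi=0$, the first equation of (11), together with (15), gives
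$$A(z)\eta_0=-h,\qquad A=g+2m^2E^{-1}uE^{-1},\qquad h=\Pi_0(G\eta_1+K\xi). \tag{20}$$
Here $\|h\|\le Cn$, and $A-g$ is compact. For $g<0$ the operator $A(z_0)$ can have a kernel, which is finite-dimensional. Let $\mathsf P$ project onto this kernel in the range of $\Pi_0$.

Take $\psi$ in the kernel. The equation $A(z_0)\psi=0$ implies $E\psi\in L^2$. Differentiating $\langle\psi,h\rangle$ with the help of (11) and (16), we find
$$D\langle\psi,h\rangle=\langle\psi,(G\Pi_1K^*+K\Pi_1G)\eta_0\rangle+O(n).$$
Let $X$ exchange the two spins. By (14), $X$ commutes with $G$ and anticommutes with $K$. It commutes with $\Pi_1$ and leaves $\psi$ and $\eta_0$ unchanged. So the first term on the right vanishes. Since $h=0$ for $z>z_0$,
$$\|\mathsf Ph(z)\|\le C\int_z^{z_0}n(t)\,dt.$$

As $z\to z_0$, the quotient $(A(z)-A(z_0))/(z-z_0)$ converges in norm to $2m^2E^{-1}u'E^{-1}$. This operator is strictly negative, so its compression to the kernel is invertible. For $z$ just below $z_0$, Eq. (20) therefore gives
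$$\|(1-\mathsf P)\eta_0\|\le C\|h\|+C(z_0-z)\|\eta_0\|,$$
$$\|\mathsf P\eta_0\|\le C\|(1-\mathsf P)\eta_0\|+\frac{C\|\mathsf Ph\|}{z_0-z}.$$
Combining these, we have
$$\|\eta_0(z)\|\le Cn(z)+\frac C{z_0-z}\int_z^{z_0}n(t)\,dt. \tag{21}$$

*The Carleman estimate.* Write $\|w\|_\gamma^2=\int e^{2\gamma z}\|w\|^2dz$.

**Lemma.** *Let $P,Q,R_1,R_2\in L^2$ be any functions that satisfy the two equations (18) and are supported in $z_0-\delta\le z\le z_0$, where $\delta\le z_0/4$. Then for $\gamma\ge\gamma_0(\delta)$*
$$\|P\|_\gamma+\|Q\|_\gamma\le C\delta\,\big(\|R_1\|_\gamma+\|R_2\|_\gamma\big),$$
*with $C$ independent of $\delta$ and $\gamma$.*

*Proof.* We first remove $R_1$. The function
$$w(z)=-\int_z^\infty e^{-(t-z)\Lambda}R_1(t)\,dt$$
solves $w'=\Lambda w+R_1$ and vanishes for $z>z_0$. Fourier transformation of $e^{\gamma z}w$ in $z$ gives
$$\gamma\|w\|_\gamma\le\|R_1\|_\gamma,\qquad\|\Lambda w\|_\gamma\le\|R_1\|_\gamma,\qquad\|w'\|_\gamma\le2\|R_1\|_\gamma.$$
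Take a smooth $\theta(z)$ equal to 1 for $z\ge z_0-\delta$ and to 0 for $z\le z_0-2\delta$. Put
$$P_1=\theta w,\qquad Q_1=\theta w+\theta'\Lambda^{-1}w.$$
Then $P_1'=\Lambda Q_1+R_1$. For large $\gamma$,
$$\|P_1\|_\gamma+\|Q_1\|_\gamma\le\frac{C_\delta}{\gamma}\|R_1\|_\gamma,\qquad\|\Lambda bP_1\|_\gamma+\|Q_1'\|_\gamma\le C\|R_1\|_\gamma.$$
In the second estimate we used that $[\Lambda,b]$ is bounded and that $w'=\Lambda w$ wherever $\theta'\neq0$.

The function $\Phi=\Lambda^{-1}(P-P_1)$ satisfies $\Phi'=Q-Q_1$ and
$$\Phi''+\Lambda b\Lambda\Phi=R_3:=R_2-Q_1'-\Lambda bP_1.$$
Put $I=\|R_3\|_\gamma$, so that $I\le C(\|R_1\|_\gamma+\|R_2\|_\gamma)$. For $\varphi=e^{\gamma z}\Phi$ we have
$$\varphi''-2\gamma\varphi'+\gamma^2\varphi+\Lambda b\Lambda\varphi=e^{\gamma z}R_3. \tag{22}$$
Test (22) with the symmetric difference quotient of $\varphi$ in $z$, take the real part, and let the step tend to zero. With $\|\cdot\|_0$ the norm at $\gamma=0$, the result is
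$$2\gamma\|\varphi'\|_0^2+\tfrac12\int\langle\Lambda\varphi,b'\Lambda\varphi\rangle dz\le I\|\varphi'\|_0.$$
Hence
$$\|\varphi'\|_0\le\frac I{2\gamma},\qquad\int\langle\Lambda\varphi,b'\Lambda\varphi\rangle dz\le\frac{I^2}{\gamma}.$$
The support of $\varphi$ has length at most $2\delta$, so $\|\varphi\|_0\le\delta I/\gamma$.

Next, testing (22) with $\varphi$ gives
$$\int\langle\Lambda\varphi,b\Lambda\varphi\rangle dz\le\|\varphi'\|_0^2+I\|\varphi\|_0\le\frac{CI^2}{\gamma}.$$
By (19), $\|P-P_1\|_\gamma=\|\Lambda\varphi\|_0\le CI/\sqrt\gamma$. Finally,
$$\|Q-Q_1\|_\gamma=\|\varphi'-\gamma\varphi\|_0\le\Big(\delta+\frac1{2\gamma}\Big)I.$$
These bounds prove the lemma for large $\gamma$. ∎

*End of the argument.* Take a smooth nondecreasing $\vartheta(z)$ equal to 0 for $z\le z_0-\delta$ and to 1 for $z\ge z_0-\delta/2$. The weight $\vartheta e^{\gamma z}$ is nondecreasing. So (21) and Hardy's inequality give
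$$\|\vartheta\eta_0\|_\gamma\le C\|\vartheta n\|_\gamma.$$
The lemma, applied to $\vartheta P$ and $\vartheta Q$, yields
$$\|\vartheta n\|_\gamma\le C\delta\,\big(\|\vartheta n\|_\gamma+\|\vartheta'n\|_\gamma\big).$$
Fix $\delta$ with $C\delta\le1/2$. Then $\|\vartheta n\|_\gamma=O(e^{\gamma(z_0-\delta/2)})$ as $\gamma\to\infty$. It follows that $n=0$ for $z>z_0-\delta/2$. By (21), $\eta_0=0$ there too. So $\chi=0$, and hence $\Psi=0$, for $z>z_0-\delta/2$.

Consequently, a solution that vanishes for large $z$ vanishes for all $z>0$. Otherwise we could take for $z_0$ the upper end of its support and reach a contradiction. The half-space $z<0$ is covered by the symmetry
$$z\to-z,\qquad(F,f,\chi_1,\chi_2)\to(XF,Xf,X\chi_2,X\chi_1)$$
of Eq. (1). Thus, together with (13), we have proved the following.

**Theorem 2.** *Let $\kappa=1$, $m>0$, $\alpha>0$ and $g\neq0$. Let $\Psi$ solve (1) for $z\ne0$ and be square integrable in every slab $0<z_1<|z|<z_2$. If*
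$$\liminf_{Z\to\infty}Z^{-3}\int_{Z<|z|<2Z}|\Psi|^2d\mathbf r=0,$$
*then $\Psi=0$ almost everywhere.*

No condition is imposed at $r=0$. The result therefore holds for every self-adjoint realization of the Hamiltonian.

## 7. Conclusions

The instantaneous equation of [4] has no normalizable state with $\omega=\pm|\mathbf g|\neq0$, whatever the coupling and the spin. It has no thread-like state either: for a function with bounded transverse norm, the integral in Theorem 2 grows at most like $Z$. The two branches found in [4] are therefore products of the approximations made there, and the helicity-one triplet does not exist.

The numbers $(4m/\alpha)(N+\frac12)$ do have an exact meaning. They are the weak-coupling limits of the momenta at which the Dirac–Coulomb equation has normalizable massless states. These states have positive energy, whereas the solutions of [4] had negative energy. Infinitely many states share each limit. For the electron mass and $\alpha=1/137$, all of them lie above 139 MeV. They persist when the Gaunt term is added with any weight below $1/3$.

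The states of Theorem 1 occur only at isolated momenta. This is possible because an instantaneous interaction is not Lorentz covariant. In a moving atom, transverse photon exchange contributes at leading order [17], so these states should not be read as new particles of QED.

We have not treated the range $1/3\le\kappa<1$, negative energies for $\kappa<1/3$, or the retarded equation. In particular, Theorem 2 does not decide the claims of [5,6]. It does show that the planar reduction, which those papers also use, can produce solutions that the original equation lacks.
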